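\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\J}{\widehat{J}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{\textsc{Competing Models with Many Covariates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bayesian agents regress the same outcome on different subsets of $k$ covariates, and the one who expects the smallest prediction error wins. Montiel Olea, Ortoleva, Pai and Prat proved that, for fixed $k$ and a growing sample size $n$, the winner omits no relevant covariate. We determine how far this extends when $k$ grows at an arbitrary rate, using their conjugate priors and independent Gaussian covariates. For fixed coefficients, the conclusion holds if $2\log k/n$ stays below the smallest squared correlation between the outcome and a relevant covariate, and fails if it stays above. More generally, when $k/n\to\infty$, a covariate with correlation $\rho$ enters the winning model at the sharp threshold $n\rho^2=2\log(k/n)$. No sparsity is assumed. We also find the winner's dimension and subjective error, with exact constants. Her subjective error vanishes, while her forecast becomes worthless.
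\end{abstract}

\section{Introduction}

Auctions and entry decisions tend to select the person who is most confident in her forecasts. Whether this is a good way to pick a forecaster depends on whether confidence goes together with a correct model.

\citet{MOPP}, henceforth MOPP, give a reassuring answer for large samples. Their Proposition 3 considers a fixed, finite collection of Bayesian linear regressions, at least one of them correctly specified. As data accumulate, the probability that the most confident agent omits a relevant covariate tends to zero, although models with irrelevant covariates remain competitive. In many settings, however, the list of candidate covariates grows at least as fast as the sample. We ask: How many covariates can there be before misspecified models win, and what does the winner look like?

\paragraph{Our model.} There are $n$ observations on an outcome $y$ and $k$ covariates, and one agent for each nonempty set of covariates. The winner has the smallest subjective posterior mean squared prediction error (subjective MSPE). As in MOPP's simulations, priors are conjugate and covariates are independent standard normals. Both $k$ and the true coefficients $\beta$ may depend on $n$ in any way. We normalize the variance of $y$ to one, so $\beta_j$ is the correlation between $y$ and covariate $j$.

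\paragraph{Results.} Our main result, Proposition \ref{prop:threshold}, applies whenever $k/n\to\infty$. With probability tending to one, covariate $j$ is in the winning model if $n\beta_j^2$ exceeds $2\log(k/n)$ by a fixed factor, and is not in it if $n\beta_j^2$ falls short by a fixed factor. For $s$ equally strong covariates to be included simultaneously, the sharp threshold is
\[
\sqrt n\,|\beta_j|=\sqrt{2\log(k/n)}+\sqrt{2\log s},
\]
provided $s\le(k/n)^{1-\delta}$ for some $\delta>0$. Proposition \ref{prop:moderate} treats $k=O(n)$. Together they answer the first question for fixed coefficients, over the whole range of $k$. If $\beta_{\min}$ is the smallest nonzero $|\beta_j|$, misspecified models go from never winning to always winning at
\[
\log k=n\beta_{\min}^2/2 .
\]

Proposition \ref{prop:size} answers the second question. When $k/n\to\infty$ and $\log k=o(n)$, the winner uses
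\[
(1+o(1))\,n\sqrt{\frac{\log\log(k/n)}{2\log(k/n)}}
\]
covariates, whatever the truth. She believes that she can predict $y$ almost perfectly, but her actual error converges to that of predicting zero. So the competition stops selecting good forecasters long before it stops selecting correctly specified models.

\paragraph{Related Literature.} MOPP's proposition allows general smooth priors and covariate distributions, but fixes $k$ and $\beta$. We specialize the former in order to free the latter and obtain exact thresholds. Section \ref{sec:lit} discusses related work in statistics and the sources of our techniques.

\paragraph{Outline.} Section \ref{sec:model} sets up the competition and Section \ref{sec:look} explains the threshold informally. Sections \ref{sec:many} and \ref{sec:moderate} state the results, and Section \ref{sec:app} applies them to an auction. Sections \ref{sec:lit} and \ref{sec:conclude} cover the literature and open cases. Proofs are in the Appendix.

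\section{Model and Subjective MSPE}\label{sec:model}

\paragraph{Data and Data Generating Process.} The data $(Y,X)\in\mathbb{R}^n\times\mathbb{R}^{n\times k}$ are $n$ independent draws of $(y,x)$. We write $X_j$ for a column of $X$, and $X_J$ for the columns in a set $J$. All limits are taken as $n\to\infty$.

\begin{assumption}\label{ass}
$y=x'\beta+\epsilon$, where $x\sim\mathcal N_k(0,\mathbb I_k)$ and $\epsilon\sim\mathcal N(0,\sigma^2)$ are independent and $\|\beta\|^2+\sigma^2=1$. The parameters $k\ge2$, $\beta$ and $\sigma$ may depend on $n$, subject to $\sigma\ge\underline\sigma$ for a constant $\underline\sigma>0$.
\end{assumption}

This assumption is maintained throughout. Let $J_0=\{j:\beta_j\ne0\}$. A model $J$ is misspecified if $J_0\not\subseteq J$.

\paragraph{Priors.} Fix $a_0>1$, $b_0>0$ and $\gamma>0$. For each nonempty $J\subseteq\{1,\dots,k\}$ there is an agent with the prior in MOPP's Definition 1. Her error variance is $\text{Inv-Gamma}(a_0,b_0)$. Given that variance, her coefficients are independent centered normals whose variance is $1/(\gamma|J|)$ times as large. She takes $x_J$ to be centered normal, with an independent $\text{Inv-Wishart}(\gamma|J|\mathbb I,2|J|+1)$ covariance. All agents are then equally confident before seeing data.

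\paragraph{The Winner.} By MOPP's Lemma 2 and the posterior formula in its proof, the subjective MSPE of model $J$ is
\[
L^*(J)=\frac{p(|J|)\,\big(2b_0+Q_J(Y)\big)}{n+2a_0-2},
\]
where
\[
p(m)=1+\frac{m}{n+m},\qquad Q_J(v)=\min_b\big\{\|v-X_Jb\|^2+\gamma|J|\,\|b\|^2\big\}.
\]
The minimizing $b$ at $v=Y$ is the agent's posterior mean. The winner $\J$ minimizes $L^*$. It is almost surely unique, since different models give different rational functions of the data. If $\widehat b\in\mathbb{R}^k$ is her posterior mean, her \emph{objective} MSPE is $\sigma^2+\|\beta-\widehat b\|^2$.

\section{Many Covariates: A First Look}\label{sec:look}

For $k>n$, define
\[
\ell=\log(k/n),\qquad T=\sqrt{2\ell},\qquad q=\frac{\gamma n}{2\ell}.
\]
The following calculation is only a heuristic. When $\ell$ is large, roughly $n$ covariates have $|X_j'Y|/\|Y\|\approx T$ by chance. An agent who holds $m$ suitably chosen ones can nearly reproduce $Y$ with coefficients of size $\sqrt n/(mT)$. Her $Q_J(Y)$ is then almost entirely penalty, and is close to $\gamma n/T^2=q$.

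Now add covariate $j$ with a small coefficient $c$. The penalty rises by $q/m+\gamma mc^2$. What remains to be explained is $Y-cX_j$, whose squared length is smaller by the fraction $2c\beta_j$. If the other covariates are chosen afresh to fit this new target, the saving should be $2qc\beta_j$. Some $c$ makes the saving exceed the cost exactly when $n\beta_j^2>T^2$.

The difficulty is that the comparison takes place at relative precision $1/m$, far finer than our estimates of the optimum. The proof therefore estimates the \emph{difference} between the two optima directly.

\section{The Winner when $k/n$ Is Large}\label{sec:many}

\subsection{The Winner's Dimension Does Not Depend on the Truth}

Let
\[
m^*=n\sqrt{\frac{q}{2b_0+q}\cdot\frac{\log\ell}{2\ell}} .
\]

\begin{restatable}{proposition}{propsize}\label{prop:size}
Suppose $k/n\to\infty$.
\begin{enumerate}
\item[(i)] $|\J|/n\overset{p}{\to}0$. If $m^*\to\infty$, then $|\J|/m^*\overset{p}{\to}1$. If $m^*\to0$, then $\PP(|\J|=1)\to1$.
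\item[(ii)] $L^*(\J)=(1+o_{\PP}(1))\big(2b_0/n+\gamma/(2\ell)\big)$, while the winner's objective MSPE converges in probability to $1$.
\end{enumerate}
\end{restatable}

If $\ell=o(n)$, then $q\to\infty$ and the hyper-parameters drop out of $m^*$, which gives the formula in the Introduction. The value $m^*$ passes through order one when $\ell$ is of order $n^{3/2}\sqrt{\log n}$. Beyond that point a single covariate wins, as it does in MOPP's Proposition 1 for $n=1$.

\subsection{Misspecified Models Win beyond a Sharp Threshold}

\begin{restatable}{proposition}{propthreshold}\label{prop:threshold}
Suppose $k/n\to\infty$ and fix $\delta\in(0,1)$. Let $S$ be a nonrandom set of $s$ covariates, possibly depending on $n$, with $1\le s\le(k/n)^{1-\delta}$. Let
\[
\tau=\sqrt{2\log(k/n)}+\sqrt{2\log s}.
\]
\begin{enumerate}
\item[(i)] If $\sqrt n|\beta_j|\ge(1+\delta)\tau$ for all $j\in S$, then $\PP(S\subseteq\J)\to1$.
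\item[(ii)] If $\sqrt n|\beta_j|\le(1-\delta)\tau$ for all $j\in S$, then $\PP(S\subseteq\J)\to0$.
\end{enumerate}
\end{restatable}

The coefficients outside $S$ are unrestricted, and $k/n$ may diverge arbitrarily slowly or quickly. Taking $s=1$ gives the threshold $n\beta_j^2=2\log(k/n)$ for each individual covariate. Taking $S=J_0$, with $s$ coefficients of equal magnitude, shows that the winner becomes correctly specified at the sample size solving $n=s\tau^2/\|\beta\|^2$.

If $k\ge n^{2+c}$ for some $c>0$, the upper bound on $s$ can be dropped. Sets with $s\le n$ satisfy it after decreasing $\delta$. A larger set contains a covariate with $n\beta_j^2\le1$, so (i) is vacuous and (ii) follows from the case $s=1$.

\section{The Winner when $k/n$ Is Bounded}\label{sec:moderate}

In the remaining range, both of MOPP's large-sample patterns survive: relevant covariates are kept, and irrelevant ones are not eliminated.

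\begin{restatable}{proposition}{propmoderate}\label{prop:moderate}
Suppose $k=O(n)$. There are constants $c,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $S$ is a nonempty, nonrandom set with $n\min_{j\in S}\beta_j^2-C\log|S|\to\infty$, then $\PP(S\subseteq\J)\to1$.
\item[(ii)] For large $n$, $\PP(j\in\J)\ge c$ for every $j$. In particular, $\EE|\J|\ge ck$.
\end{enumerate}
\end{restatable}

The winner's expected dimension is therefore of order $k$ until $k$ reaches order $n$. Her dimension then falls as more covariates become available, by Proposition \ref{prop:size}. Combining the two ranges gives the result for fixed coefficients.

\begin{restatable}{corollary}{corfixed}\label{cor}
Fix a finite nonempty $J_0$ and its coefficients, and let $\beta_{\min}=\min_{j\in J_0}|\beta_j|$. For any sequence $k=k_n$,
\[
\lim_{n\to\infty}\PP(J_0\subseteq\J)=
\begin{cases}
1&\text{if }\limsup\,(2\log k)/n<\beta_{\min}^2,\\
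0&\text{if }\liminf\,(2\log k)/n>\beta_{\min}^2.
\end{cases}
\]
\end{restatable}

\section{Application}\label{sec:app}

In MOPP's second-price auction, the buyer of an asset earns $M$ minus her squared forecast error, and agent $J$ bids $M-L^*(J)$. Suppose $k/n\to\infty$. Adding one covariate to a model multiplies $L^*$ by at most four, so by Proposition \ref{prop:size} the two highest bids both converge to $M$. The asset's true value to the winner converges to $M-1$. She overpays by the entire variance of $y$. By Corollary \ref{cor}, this happens throughout a wide range in which her model is correctly specified.

\section{Related Literature}\label{sec:lit}

The competition, the priors and the formula for $L^*$ are due to MOPP, who also note the analogy with the fixed-dimensional theory of the Akaike criterion \citep{Nishii}. \citet{ES} and \citet{SS} study other mechanisms that select among subjective models.

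\paragraph{Relation to Model Selection.} It is known that classical information criteria overfit when $k$ exceeds $n$ \citep{GHV}, and that spurious correlations lead to underestimated error variances \citep{FGH}. \citet{BFH} study the consistency of such criteria in multivariate regressions whose dimensions grow proportionally.

Retaining all relevant covariates is called \emph{sure screening} by \citet{FL}. \citet{Xiong} and \citet{GZF} give sufficient conditions for it when least squares selects the best subset of a prescribed size. Here the size is an outcome of the competition, the winner nearly interpolates the data, and we obtain matching necessary conditions. Thresholds of the form $\sqrt{\log k}+\sqrt{\log s}$ are familiar for rules that rank covariates by their marginal correlations \citep{FRG}. Proposition \ref{prop:threshold} shows that a competition among all subsets has a threshold of the same form, with $k/n$ in place of $k$.

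\paragraph{Techniques.} Our construction of a well-fitting model picks one column from each of several groups and applies the second moment method. This device comes from sparse regression codes \citep{VJT}. Comparing two Gaussian vectors along a rotation is the method of Maurey and Pisier \citep{Pisier}.

\section{Discussion and Conclusion}\label{sec:conclude}

With fixed coefficients, selection by confidence keeps every relevant covariate up to an explicit exponential number of candidates. It loses all forecasting value as soon as $k/n$ diverges.

Three cases are not settled here. We do not describe the critical window around the threshold. We do not find the sharp constant for simultaneous inclusion of $s\ge(k/n)^{1-o(1)}$ covariates, a question that arises only when $k\le n^{2+o(1)}$. Finally, the proofs rely on Assumption \ref{ass} and on the conjugate priors, and we make no claim for correlated covariates or other priors.

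\appendix
\section{Main Appendix}

\subsection{Preliminaries}

The letters $c,C$ denote positive constants that do not depend on $n$ or $j$, and $n$ is taken large. Terms $o(\cdot)$ are bounded by nonrandom sequences, uniformly in $j$ and in all quantified variables. A probability is \emph{negligible} if it is $O(n^{-A})$ for every $A$. We pass to subsequences when distinguishing growth rates. Changing signs of columns, we assume $\beta_j\ge0$ for all $j$. The standard normal distribution function is $\Phi$.

Besides Chernoff bounds, we use three standard facts; see \citet{DS} for the first two.
\begin{enumerate}
\item[(G1)] A $1$-Lipschitz function $f$ of a standard normal vector satisfies $\PP(f-\EE f\ge z)\le e^{-z^2/2}$.
\item[(G2)] The singular values of an $n\times m$ standard normal matrix lie within $\sqrt m+z$ of $\sqrt n$, except with probability $2e^{-z^2/2}$.
\item[(G3)] A coordinate of a uniform unit vector in $\mathbb{R}^d$ exceeds $z$ in absolute value with probability at most $2e^{-dz^2/2}$.
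\end{enumerate}

For a matrix $X$, a target $v\in\mathbb{R}^n$, and $b$ supported on $J\neq\emptyset$, put
\[
H(v;J,b)=p(|J|)\big(2b_0+\|v-Xb\|^2+\gamma|J|\|b\|^2\big),\qquad F(v)=\min_{J,b}H(v;J,b).
\]
The pair $(J,b)$ has residual $r=v-Xb$. It is \emph{$z$-optimal} if $H\le F(v)+z$, and \emph{optimal} if $H=F(v)$. For an optimal pair, the first-order condition gives
\begin{equation}\label{eq:foc}
r'v=\|r\|^2+\gamma|J|\|b\|^2=Q_J(v).
\end{equation}
Since $F$ is a minimum of finitely many quadratics, it is locally Lipschitz. Along a smooth path $v(\theta)$, the envelope theorem gives
\begin{equation}\label{eq:env}
\tfrac{d}{d\theta}F(v(\theta))=2p(|J|)\,r'\dot v(\theta)
\end{equation}
for almost every $\theta$ and every pair optimal at $v(\theta)$. Note that $1\le p\le2$ and $p(m+1)/p(m)\le1+1/n$.

The next inequality transfers bounds from fixed targets to random ones. Suppose that, given $X$, the vector $\tilde v$ is normal with any mean and covariance $\tilde\sigma^2\mathbb I$, where $\tilde\sigma\ge\underline\sigma/2$. Its density is at most $(2\pi\tilde\sigma^2)^{-n/2}$, and the ball of radius $\sqrt{2n}$ has volume at most $(4\pi e)^{n/2}$. So for any jointly measurable family of events $B(v)$ concerning $X$,
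\begin{equation}\label{eq:transfer}
\PP\big(B(\tilde v),\ \|\tilde v\|^2\le2n\big)\le e^{A_0n}\sup_{v\ne0}\PP(B(v)),\qquad A_0=\tfrac12\log(8e/\underline\sigma^2).
\end{equation}

\subsection{Proof of Proposition \ref{prop:size}}

Assume $\ell\to\infty$, and write
\[
\alpha=\frac{m^*}{n},\qquad m_0=\lceil m^*\rceil,\qquad \phi_m=\frac{n\log\ell}{2m\ell},\qquad\psi_m=\frac{n+m\log\ell}{m\ell}.
\]
Then $m_0=o(n)$, and $\psi_m=o(\phi_m)$ when $m=o(n)$. Also
\begin{equation}\label{eq:balance}
q\phi_m=(2b_0+q)\,\alpha\,m^*/m .
\end{equation}
We have $\phi_{m_0}\to0$. For $\ell\le n^2$ this follows from $\phi_{m^*}^2=\big(\frac{2b_0}{\gamma n}+\frac1{2\ell}\big)\log\ell$, and for $\ell>n^2$ from $\phi_1\to0$. If $\ell=O(n)$, then $q\ge c$, $\alpha\asymp\sqrt{\log\ell/\ell}$ and $m^*\to\infty$.

\begin{lemma}\label{lem:fit}
Let $X$ be a standard normal matrix with $k'\in\{k-1,k\}$ columns. Fix $v\ne0$, and put $u=v/\|v\|$ and $q_v=\gamma\|v\|^2/(2\ell)$. The event $\mathcal E(v)$ that both statements below hold has probability at least $1-e^{-(A_0+1)n}$.
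\begin{enumerate}
\item[(a)] For every $J$, with $m=|J|$,
\[
Q_J(v)\ge q_v\min\{2,\,1+\phi_m-C\psi_m\},\qquad\|X_J'u\|^2\le2m\ell(1+C\psi_m).
\]
\item[(b)] Some $J$ of size $m_0$ has $Q_J(v)\le q_v\big(1+(1+o(1))\phi_{m_0}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=X'u$, and let $\tilde X$ be the projection of $X$ on $u^\perp\cong\mathbb{R}^{n-1}$. These are independent and standard normal. Optimizing over the scale of $b$ gives
\begin{equation}\label{eq:R}
Q_J(v)=\frac{\|v\|^2}{1+R_J},\qquad R_J=\max_{w\ne0}\frac{(t_J'w)^2}{\|\tilde X_Jw\|^2+\gamma m\|w\|^2}.
\end{equation}
Put $\lambda=1-1/\ell$.

\medskip\noindent\textsc{Step 1 (Part (a)).} Normalize $w$ so that its component along $t_J/\|t_J\|$ is one. Then $\|w\|\ge1$, and $\|\tilde X_Jw\|$ is at least the distance from $\tilde X_Jt_J/\|t_J\|$ to the image of $t_J^\perp$ under $\tilde X_J$. The squared distance is $\chi^2$ with $(n-m)_+$ degrees of freedom, independently of $t_J$. Hence $R_J\le\chi^2_m/(\gamma m+\chi^2_{(n-m)_+})$ with independent terms. Chernoff's bound with parameter $\lambda/2$ yields
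\[
\PP(R_J\ge R)\le\ell^{m/2}e^{-\lambda R\gamma m/2}(1+\lambda R)^{-(n-m)_+/2}.
\]
Choose $R$ so that $\gamma(1+R)/(2\ell)=z:=\max\{1/2,\,1-\phi_m+C_1\psi_m\}$. Then $\log(1+\lambda R)\ge\log\ell-C$. Also $\log\binom{k'}m\le m\log(ek/m)\le m\ell+n$. The logarithm of the expected number of sets of size $m$ with $R_J\ge R$ is therefore at most
\[
m\ell-m(\ell-1)z-\tfrac n2\log\ell+C(n+m\log\ell)\le-(C_1/2-C)(n+m\log\ell),
\]
where $C$ does not depend on $C_1$. Likewise, $\PP(\chi^2_m\ge z')\le\ell^{m/2}e^{-\lambda z'/2}$ gives the same bound for sets with $\|t_J\|^2\ge2m\ell(1+C_1\psi_m)$. For large $C_1$, summing over $m$ gives a failure probability at most $e^{-(A_0+2)n}$. Part (a) follows from $Q_J(v)\ge q_v/z$ and $1/z\ge2-z$.

\medskip\noindent\textsc{Step 2 (Cancellation).} Let $m=m_0$ and $U=\lceil\ell^{1+n/(2m)}\rceil$. A \emph{block} consists of $m$ groups, each of $U$ independent standard normal vectors in $\mathbb{R}^{n-1}$. For a choice $\pi$ of one vector per group, let $x_\pi$ be their sum divided by $\sqrt m$. Let $f=\min_\pi\|x_\pi\|$. We claim that
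\begin{equation}\label{eq:block}
\PP(f^2>Cn/\ell)\le e^{-cn/\ell}.
\end{equation}

Consider $\Xi=\sum_\pi\exp(-(\ell-1)\|x_\pi\|^2/2)$. If two choices agree in a fraction $\vartheta$ of the groups, their vectors have correlation $\vartheta$. The expected product of their terms, divided by the product of the expectations, is
\[
(1-\lambda^2\vartheta^2)^{-(n-1)/2}\le\ell^{n\vartheta/2}.
\]
The inequality holds because $-\log(1-\lambda^2\vartheta^2)$ is convex, vanishes at $0$, and is at most $\log\ell$ at $1$. For two uniform choices, $m\vartheta$ is binomial with parameters $(m,1/U)$. So
\[
\EE\Xi^2/(\EE\Xi)^2\le\big(1+\ell^{n/(2m)}/U\big)^m\le e^{n/\ell}.
\]
Under the exponential weight, $x_\pi$ is $\mathcal N(0,\mathbb I/\ell)$. By Markov's inequality, terms with $\|x_\pi\|^2\le2n/\ell$ thus contribute at least half of $\EE\Xi$. Cauchy--Schwarz now gives $\PP(f^2\le2n/\ell)\ge e^{-n/\ell}/4$.

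If $\ell>n$, this proves \eqref{eq:block}. If $\ell\le n$, note that $f$ is $1$-Lipschitz. Applying (G1) to $-f$ gives $\EE f\le C\sqrt{n/\ell}$, and applying it to $f$ gives \eqref{eq:block}.

\medskip\noindent\textsc{Step 3 (Part (b)).} Let $K=\lceil\ell^2\rceil$ and define $\bar t$ by $k'\Phi(-\bar t)=2KmU$. Since $m\le n\le mU$,
\[
\ell(1-\phi_m)-C\log\ell\le\log\frac{k'}{2KmU}\le\ell .
\]
As $\Phi(-z)\asymp e^{-z^2/2}/z$ for $z\ge1$, we get $\bar t^{\,2}\ge2\ell(1-\phi_m-C\psi_m)$. At least $KmU$ columns have $t_i\ge\bar t$, except with probability $e^{-KmU/4}\le e^{-n\ell^2/4}$. Given $t$, arrange the corresponding columns of $\tilde X$ into $K$ independent blocks. By \eqref{eq:block}, some block has $f^2\le Cn/\ell$, except with probability $e^{-cn\ell}$. For its minimizing choice $J$, equal weights in \eqref{eq:R} give
\[
R_J\ge\frac{m\bar t^{\,2}}{\gamma m+Cn/\ell}\ge\frac{2\ell}\gamma(1-\phi_m-C\psi_m).
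\]
Part (b) follows, since $\phi_m\to0$ and $\psi_m=o(\phi_m)$.
\end{proof}

\begin{lemma}\label{lem:near}
Suppose $\mathcal E(v)$ holds and $\|v\|^2=(1+o(1))n$. Then $F(v)=(1+o(1))(2b_0+q)$, and every $(1/n)$-optimal pair satisfies:
\begin{enumerate}
\item[(a)] $|J|=o(n)$, and $|J|=(1+o(1))m^*$ if $m^*\to\infty$;
\item[(b)] $\|r\|^2\le C\alpha q$ and $\gamma|J|\|b\|^2=(1+o(1))q$ if $\ell=O(n)$.
\end{enumerate}
If $m^*\to0$, every optimal pair has $|J|=1$.
\end{lemma}

\begin{proof}
Let $\bar F=2b_0+q_v$. Lemma \ref{lem:fit} gives $F(v)\le(1+o(1))\bar F$. It also gives $Q_J(v)\ge(1-o(1))q_v$ for all $J$, because $\phi_m-C\psi_m\ge-C\log\ell/\ell$. This proves the formula for $F$, and forces $p(m)=1+o(1)$ for a $(1/n)$-optimal pair of size $m$. So $m=o(n)$.

Suppose $m^*\to\infty$. Then $1/n=o(\alpha\bar F)$, and $\alpha\bar F=o(q)$ by \eqref{eq:balance}. Lemma \ref{lem:fit}(b) and \eqref{eq:balance} give
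\begin{equation}\label{eq:upper}
H(v;J,b)\le\bar F\big(1+(2+o(1))\alpha\big).
\end{equation}
In particular $Q_J(v)<2q_v$. Lemma \ref{lem:fit}(a) then gives
\[
H(v;J,b)\ge\bar F\Big(1+(1-o(1))\,\alpha\Big(\frac m{m^*}+\frac{m^*}m\Big)\Big).
\]
Hence $m/m^*\to1$.

Suppose $\ell=O(n)$, so that $\bar F\le Cq$ and $\psi_m\le C\alpha$. From $u'Xb=\|v\|-u'r$ and the bound on $\|X_J'u\|$,
\[
\gamma m\|b\|^2\ge q_v\big(1-C\alpha-2\|r\|/\|v\|\big).
\]
By \eqref{eq:upper}, $\|r\|^2+\gamma m\|b\|^2\le q_v(1+C\alpha)$. Subtracting gives $\|r\|^2\le C\alpha q+Cq\|r\|/\sqrt n$. Since $q/n\le C\alpha$, part (b) follows.

Finally, suppose $m^*\to0$. Lemma \ref{lem:fit}(b) and \eqref{eq:balance} give $F(v)\le p(1)\bar F(1+o(1/n))$. An optimal pair has $m=o(n)$, hence $Q_J(v)\ge q_v$ and $F(v)\ge p(m)\bar F$. As $p(2)-p(1)\sim1/n$, we conclude that $m=1$.
\end{proof}

\propsize*

\begin{proof}
By \eqref{eq:transfer} and Lemma \ref{lem:fit}, both $\mathcal E(Y)$ and $|\|Y\|^2/n-1|\le n^{-1/4}$ hold except with probability $e^{-c\sqrt n}$. Lemma \ref{lem:near} gives (i), the formula for $L^*$, and the bound
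\begin{equation}\label{eq:sizebound}
\PP(|\J|>n)\le e^{-c\sqrt n}.
\end{equation}
If $\ell=O(n)$, it also gives $\|\widehat b\|^2\le Cq/m^*\to0$. If $\ell/n\to\infty$, then $q\to0$ and $\gamma\|\widehat b\|^2\le F(Y)-2b_0\to0$. In both cases $\sigma^2+\|\beta-\widehat b\|^2\to1$.
\end{proof}

\subsection{Leaving One Covariate Out}

Fix $j$, and delete column and coefficient $j$ to obtain $X_-$ and $\beta_-$. From now on, $H$ and $F$ refer to $X_-$. Choose a unit vector $\ee$ with $\beta_-=\|\beta_-\|\ee$, and put
\[
\xi=X_-\ee,\quad\eta=Y-X_-\beta_-,\quad\varsigma^2=\beta_j^2+\sigma^2,\quad\kappa=\sigma/\varsigma,\quad\mu_j=\sqrt n\beta_j,\quad u=Y/\|Y\|.
\]
Regressing $X_j$ on $\eta$ gives
\begin{equation}\label{eq:decomp}
Y=\|\beta_-\|\xi+\eta,\qquad X_j=h_j+\kappa g,\qquad h_j=(\beta_j/\varsigma^2)\eta,
\end{equation}
where $X_-$, $\eta/\varsigma$ and $g$ are independent and standard normal. Let $V=\operatorname{span}(\xi,\eta,g)$, with orthogonal projection $P_V$.

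Outside a negligible event, all inner products among $\xi$, $\eta/\varsigma$ and $g$ are within $\sqrt n\log n$ of their means. We use this without further mention. It implies
\begin{equation}\label{eq:hj}
u'h_j=\mu_j+O(\beta_j\log n),\qquad\|h_j\|\le C\mu_j.
\end{equation}

The next lemma identifies the direction of $P_Vr$. It holds for every $k\ge2$, and it is the reason that no sparsity is needed. Let $\varrho(v)$ be the largest residual norm among pairs that are $n^{-2}$-optimal at $v$.

\begin{lemma}\label{lem:iso}
Outside a negligible event the following holds. Let $v\in V$ with $\|v\|\le2\sqrt n$, let $(J,b)$ be optimal at $v$, and suppose that $w=v-(\ee'b)\xi$ has norm at least one. Then every unit vector $d\in V$ orthogonal to $w$ satisfies
\[
|r'd|\le C\varrho(v)\frac{\log n}{\sqrt n}+n^{-3}.
\]
\end{lemma}

\begin{proof}
Write $X_-=W+\xi\ee'$, so that $r=w-Wb$. The matrix $W$ is independent of $(\xi,\eta,g)$, on which we condition. Its law is invariant under left multiplication by orthogonal matrices. For a closed interval $I$ define
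\[
f_I(w)=\min_{(J,b):\,\ee'b\in I}p(|J|)\big(2b_0+\|w-Wb\|^2+\gamma|J|\|b\|^2\big).
\]
This is a minimum of finitely many finite convex functions. It is locally Lipschitz and satisfies the analogue of \eqref{eq:env}.

\medskip\noindent\textsc{Step 1 (A net of arcs).} Fix $I$, a vector $\bar w\in V$ with $1\le\|\bar w\|\le n^2$, and a unit $\bar d\in V$ orthogonal to $\bar w$. Let $\bar w(\theta)$, for $0\le\theta\le\theta_0:=n^{-4}$, be the unit-speed circular arc centered at the origin that leaves $\bar w$ in direction $\bar d$. Call $\theta$ \emph{bad} if every minimizer of $f_I(\bar w(\theta))$ has a residual $\bar r$ whose inner product with the velocity exceeds $\|\bar r\|\log n/\sqrt n$ in absolute value.

If an orthogonal matrix $O$ fixes $\bar w(\theta)$, replacing $W$ by $OW$ keeps the minimizers and replaces each $\bar r$ by $O\bar r$. Averaging over such $O$ and using (G3), a given $\theta$ is bad with probability at most $2e^{-c\log^2n}$. By Markov's inequality, the bad set has measure at most $\theta_0/n$ outside a negligible event. Integrating the derivative then gives
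\begin{equation}\label{eq:arc}
|f_I(\bar w(\theta_0))-f_I(\bar w)|\le8\theta_0\,\bar\varrho\,\frac{\log n}{\sqrt n},
\end{equation}
where $\bar\varrho$ is the supremum of the residual norms of minimizers along the arc.

Cover $[-n,n]$ by intervals of length $n^{-11}$, and take an $n^{-10}$-net of the admissible pairs $(\bar w,\bar d)$. Since $\dim V=3$, there are polynomially many triples $(I,\bar w,\bar d)$. So \eqref{eq:arc} holds for all of them outside a negligible event.

\medskip\noindent\textsc{Step 2 (Approximation).} Take $v,J,b,d$ as in the statement, with the sign of $d$ such that $r'd\le0$. As $F(v)\le Cn$, we have $\|b\|\le C\sqrt n$ and $\|w\|\le Cn$. Choose $I\ni\ee'b$ and a net point $(\bar w,\bar d)$ next to $(w,d)$.

For any $\tilde b$ with $\ee'\tilde b\in I$, the residuals $v-X_-\tilde b$ and $\bar w(\theta)-W\tilde b$ differ by at most $\theta+2n^{-10}$ in norm. The corresponding objectives differ by at most $C\sqrt n(\theta+2n^{-10})$ whenever one of them is $O(n)$. This has two consequences. First, $f_I(\bar w)\ge F(v)-n^{-9}$. Second, comparing with $(J,b)$ shows that all minimizers along the arc are $n^{-2}$-optimal at $v$, so $\bar\varrho\le\varrho(v)+2\theta_0$.

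On the other hand, $\bar w(\theta_0)-Wb=r+\theta_0d+O(\theta_0^2)$, so
\[
f_I(\bar w(\theta_0))\le F(v)-2\theta_0|r'd|+C\sqrt n\,\theta_0^2 .
\]
Substituting these three bounds in \eqref{eq:arc} proves the lemma.
\end{proof}

In the rest of this subsection, $\ell\to\infty$ and $\ell=O(n)$. Define
\[
\omega=\frac q{m^*},\qquad c_0=\frac{\sqrt n}{Tm^*},\qquad D(x)=\frac{T}{2\omega}\big(F(Y)-F(Y-c_0x)\big),
\]
and $\mathcal B=\{x\in V:\|c_0x\|\le\ell^{-1/5}\sqrt n\}$. We have
\[
\gamma m^*c_0^2=\omega,\qquad\frac{qc_0}{\sqrt n}=\frac\omega T,\qquad c_0\sqrt{m^*}\asymp(\ell\log\ell)^{-1/4},\qquad c_0\sqrt n\to0 .
\]
In particular, $\mathcal B$ contains all vectors in $V$ of norm $O(\sqrt{nm^*})$. This covers every argument of $D$ used below.

\begin{lemma}\label{lem:local}
Fix $\zeta>0$. Outside a negligible event:
\begin{enumerate}
\item[(a)] $D(x+h)-D(x)=u'h+o(\|h\|)$ whenever $x,x+h\in\mathcal B$.
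\item[(b)] Suppose $ax\in\mathcal B$ and $2D(ax)\ge(1+\zeta)T(1+a^2)$ for a scalar $a$. If column $j$ is set equal to $x$, with $X_-$ and $Y$ unchanged, then the winner contains $j$.
\item[(c)] If $j\in\J$, then $2D(aX_j)\ge(1-o(1))T(1+a^2)$ for some $|a|\le2\sqrt{m^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the targets $Y+a_1\xi+a_2\eta+a_3g$, with the $a_i$ on a grid of mesh $n^{-5}$ in $[-C\ell^{-1/5},C\ell^{-1/5}]$. Each has squared norm $(1+o(1))n$, and \eqref{eq:transfer} applies to each. So outside a negligible event, Lemma \ref{lem:near} applies to all of them. Every $v\in Y-c_0\mathcal B$ lies within $n^{-4}$ of one of these targets, and a pair that is $n^{-2}$-optimal at $v$ is $(1/n)$-optimal there. Thus, for all such $v$ and all such pairs,
\begin{equation}\label{eq:good}
|J|=(1+o(1))m^*,\qquad\gamma\|b\|^2=(1+o(1))\omega,\qquad\|r\|^2\le C\alpha q .
\end{equation}

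(a) Take a pair optimal at such a $v$. Since $\omega\to0$, the vector $w$ of Lemma \ref{lem:iso} is $Y+o(\sqrt n)$. Moreover $\alpha\log^2n/q\asymp\sqrt{\ell\log\ell}\,\log^2n/n\to0$. So that lemma gives $P_Vr=\lambda w+o(q/\sqrt n)$ for a scalar $\lambda$. By \eqref{eq:foc} and \eqref{eq:good}, $r'v=(1+o(1))q$, which forces $\lambda=(1+o(1))q/n$. Hence
\[
P_Vr=\frac q{\sqrt n}\,(u+o(1)),
\]
where the error is in Euclidean norm. Now integrate \eqref{eq:env} along the segment.

(b) Take a pair optimal at $Y-c_0ax$, and add column $j$ with coefficient $c_0a$. By \eqref{eq:good}, the objective of the enlarged model at $Y$ is at most
\[
(1+1/n)F(Y-c_0ax)+(1+o(1))\,\omega(1+a^2).
\]
Since $F(Y-c_0ax)/n=O(q/n)=o(\omega)$, the hypothesis makes this smaller than $F(Y)$, the best value without $j$.

(c) Lemma \ref{lem:near} also applies to the full matrix at $Y$. So $m=|\J|$ and $\widehat b$ satisfy the first two statements in \eqref{eq:good}. Write $\widehat b_j=c_0a$; then $|a|\le2\sqrt{m^*}$. Deleting $j$ from the winner gives a feasible pair for the target $Y-c_0aX_j$. The winner's objective is at most $F(Y)$, so
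\[
F(Y)\ge F(Y-c_0aX_j)+\gamma\|\widehat b\|^2+\gamma(m-1)c_0^2a^2 .
\]
The last two terms sum to $(1+o(1))\omega(1+a^2)$.
\end{proof}

The error in Lemma \ref{lem:local}(a) is too large for $h=g$, which has length about $\sqrt n$. We treat this direction by a rotation.

\begin{lemma}\label{lem:rot}
Let $\tilde g\in V$ be standard normal in $\mathbb{R}^n$ and independent of $(X_-,\eta)$. There are functions $Z\ge0$ and $\Delta$ of $(X_-,\eta,\tilde g)$ such that $\EE e^{Z^2/64}\le2$, the law of $\Delta$ is symmetric about zero, and outside a negligible event:
\begin{enumerate}
\item[(a)] $|D(a\tilde g)|\le\big(C\sqrt\alpha\,Z+o(1)\big)T(1+a^2)$ for all $|a|\le2\sqrt{m^*}$;
\item[(b)] $D(\tilde g)=\Delta+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
Y_\theta=X_-\beta_-+\eta\cos\theta-\varsigma\tilde g\sin\theta,\qquad g_\theta=\tilde g\cos\theta+(\eta/\varsigma)\sin\theta .
\]
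Then $\dot Y_\theta=-\varsigma g_\theta$, and $g_\theta$ is standard normal and independent of $(X_-,Y_\theta)$. Let $r_\theta$ be the optimal residual at $Y_\theta$, with ties broken by a fixed order of the models. Then $\Gamma_\theta=g_\theta'r_\theta/\|r_\theta\|$ is standard normal for each $\theta$. Define
\[
Z=\sum_{i\ge0}\frac{4^{-i}}{c_0}\int_{|\theta|\le2^ic_0}|\Gamma_\theta|\,d\theta .
\]
The weights have total mass $4$, so Jensen's inequality gives $\EE e^{Z^2/64}\le\EE e^{\Gamma_0^2/4}=\sqrt2$.

Given $a$, let $\theta(a)=\arcsin(c_0a/\varsigma)$, so $|\theta(a)|\le Cc_0|a|$. The least $i\ge0$ with $2^ic_0\ge|\theta(a)|$ satisfies $4^i\le C(1+a^2)$. By \eqref{eq:env} and \eqref{eq:good},
\[
\frac T{2\omega}\big|F(Y)-F(Y_{\theta(a)})\big|\le C\,\frac T\omega\sqrt{\alpha q}\,c_0(1+a^2)Z\le C\sqrt\alpha\,Z\,T(1+a^2),
\]
because $c_0\sqrt q=\omega/\sqrt\gamma$. Next, $Y-c_0a\tilde g=Y_{\theta(a)}+(1-\cos\theta(a))\eta$. By Lemma \ref{lem:local}(a),
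\[
D(a\tilde g)=\frac T{2\omega}\big(F(Y)-F(Y_{\theta(a)})\big)+O(c_0\sqrt n\,a^2).
\]
This proves (a). For (b), let $\Delta$ be the first term on the right at $a=1$. It is symmetric because $(X_-,Y,Y_\theta)$ and $(X_-,Y_\theta,Y)$ have the same law.
\end{proof}

A union bound over many covariates needs a tail bound with the right constant. The upper tail of $D(g)$ must be thin, since otherwise too many irrelevant covariates would be in the winner. Symmetry then controls the lower tail.

\begin{lemma}\label{lem:tail}
Suppose $\ell\le\log^3n$ and fix $\zeta\in(0,1/4)$. For $2\zeta T\le z\le T$, up to a negligible term,
\[
\PP(D(g)\le-z)\le2\exp\big(-(z-2\zeta T)^2/2\big).
\]
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be normal laws with identity covariance whose means are at distance $\nu$. Splitting according to whether the likelihood ratio exceeds $e^{\nu t-\nu^2/2}$ gives, for any event $B$ and any $t$,
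\begin{equation}\label{eq:shift}
P'(B)\le e^{\nu t-\nu^2/2}P(B)+\Phi(\nu-t).
\end{equation}
This bound is affine in $P(B)$, so it can be applied conditionally and then averaged. Let $\pi(\nu)$ be the probability that the winner contains $j$ when column $j$ is replaced by $g+\nu u$.

\medskip\noindent\textsc{Step 1 (An irrelevant column).} For $\nu=0$, the modified data satisfy Assumption \ref{ass}, with coefficient zero on $j$ and error variance $\varsigma^2$. In this step all quantities refer to those data. We have $\sum_i\PP(i\in\J,|\J|\le n)\le n$ and $\sum_i\beta_i^2\le1$. With \eqref{eq:sizebound}, it follows that some $i\ne j$ has
\[
\beta_i^2\le4/k,\qquad\PP(i\in\J)\le4n/k+e^{-c\sqrt n}.
\]
If coefficients $i$ and $j$ are exchanged, the event $i\in\J$ has probability $\pi(0)$. Given $X$, the exchange moves the mean of $Y/\varsigma$ by $\beta_i\|X_i-X_j\|/\varsigma$. Since $k/n\to\infty$, this is at most one, except with probability $e^{-cn}$. So \eqref{eq:shift} with $t=T$ gives
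\[
\pi(0)\le e^T\big(4e^{-\ell}+e^{-c\sqrt n}\big)+\Phi(1-T)+e^{-cn}\le e^{-(1-\zeta)^2T^2/2}.
\]

\medskip\noindent\textsc{Step 2 (Shift and symmetry).} Take $\nu=(1+\zeta)T-z$ and $t=(1-\zeta)T$, so that $t-\nu=z-2\zeta T\ge0$. Applying \eqref{eq:shift} to column $j$, given $(X_-,Y)$, yields $\pi(\nu)\le2e^{-(t-\nu)^2/2}$.

If $D(g)\ge z-o(1)$, then $D(g+\nu u)\ge(1+\zeta/2)T$ by Lemma \ref{lem:local}(a). In that case the column $g+\nu u$ is in the winner, by Lemma \ref{lem:local}(b) with $a=1$. Using Lemma \ref{lem:rot}(b), and omitting negligible terms,
\[
\PP(D(g)\le-z)\le\PP(D(g)\ge z-o(1))\le\pi(\nu).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:threshold}}

\propthreshold*

\begin{proof}[Proof of (i)]
Since $\|\beta\|\le1$, the hypothesis implies $\ell\le n/2$ and $s\le n$. It suffices to show $\PP(j\notin\J)=o(1/s)$, uniformly in $j\in S$. By \eqref{eq:decomp}, \eqref{eq:hj} and Lemma \ref{lem:local}(a), for bounded $a$,
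\begin{equation}\label{eq:signal}
D(aX_j)=D(a\kappa g)+(1+o(1))\,a\mu_j .
\end{equation}

Suppose $\ell>\log^3n$. Then $1/(\alpha\log n)\to\infty$, so Lemma \ref{lem:rot}(a) gives $|D(\kappa g)|\le\delta T/4$ outside a negligible event. Thus $D(X_j)\ge(1+\delta/2)T$, and $j\in\J$ by Lemma \ref{lem:local}(b) with $a=1$.

Suppose $\ell\le\log^3n$. Put $\zeta=\delta/10$ and $z=\sqrt{2\log s}+3\zeta T$. The bound on $s$ gives $z\le T$. By Lemma \ref{lem:tail}, $D(g)>-z$ except with probability $2e^{-\zeta^2\ell}/s$ plus a negligible term. Take $a=1/\kappa\ge1$. Then \eqref{eq:signal} gives $D(aX_j)\ge(1-o(1))\mu_j-z$, while
\[
\frac{T(1+a^2)}2=T+\frac{T\beta_j^2}{2\sigma^2}=T+o(\mu_j).
\]
Since $(1-o(1))\mu_j\ge(1+\delta/2)\tau\ge z+(1+2\zeta)T$, Lemma \ref{lem:local}(b) gives $j\in\J$.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose first that $\ell\ge(A_0+1)n$. For a fixed target the columns are exchangeable, so the probability that the winner contains $j$ and has size at most $n$ is at most $n/k$. By \eqref{eq:transfer} and \eqref{eq:sizebound}, $\PP(j\in\J)\le e^{A_0n-\ell}+o(1)\to0$. We may therefore assume $\ell=O(n)$. Note that $\mu_j\le\tau\le2T$ for $j\in S$.

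\medskip\noindent\textsc{Step 1 (Conditional exclusion).} For $j\in S$, let $N_j=u'g$, a standard normal variable. Fix $\zeta>0$. Let $E_j$ be any event determined by $N_j$ on which $|\mu_j+\kappa N_j|\le(1-4\zeta)T$. We claim that, up to a negligible term,
\begin{equation}\label{eq:cond}
\PP(j\in\J,\ E_j)\le o(1)\,\PP(E_j).
\end{equation}

Let $\tilde N$ be an auxiliary standard normal, independent of the data, and put $\tilde g=g+(\tilde N-N_j)u$. Then $\tilde g$ is as in Lemma \ref{lem:rot}, and $N_j$ is independent of $(X_-,\eta,\tilde g,\tilde N)$. So the event
\[
E'=\{|\tilde N|\le\zeta T,\ C\sqrt\alpha\,Z\le\zeta\}
\]
is independent of $E_j$, and it has probability $1-o(1)$. We have $X_j=\kappa\tilde g+h$ with $h=h_j+\kappa(N_j-\tilde N)u$. On $E_j\cap E'$, \eqref{eq:hj} gives $\|h\|\le CT$ and $|u'h|\le(1-3\zeta+o(1))T$. By Lemmas \ref{lem:local}(a) and \ref{lem:rot}(a), for all $|a|\le2\sqrt{m^*}$,
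\begin{align*}
2D(aX_j)&\le(2\zeta+o(1))T(1+a^2)+2|a|(1-3\zeta+o(1))T\\
&\le(1-\zeta+o(1))T(1+a^2).
\end{align*}
Lemma \ref{lem:local}(c) then gives $j\notin\J$, which proves \eqref{eq:cond}.

\medskip\noindent\textsc{Step 2 (One weak covariate).} If $s>n$, or if $\log s\le\delta^2\ell$, some $j\in S$ has $\mu_j\le(1-\delta^2)T$. Apply \eqref{eq:cond} with $\zeta=\delta^2/8$ and $E_j=\{|N_j|\le\delta^2T/2\}$ to obtain $\PP(j\in\J)\to0$.

\medskip\noindent\textsc{Step 3 (Many covariates).} Otherwise $\delta^2\ell<\log s\le\log n$. Then $s\to\infty$, and $\beta_j=O(\sqrt{\log n/n})$ on $S$. Put
\[
z_j=\min\{\mu_j,\,(1-\delta)\sqrt{2\log s}\},\qquad E_j=\{|N_j+z_j|\le1\}.
\]
On $E_j$ we have $|\mu_j+\kappa N_j|\le(1-\delta)T+2$, so \eqref{eq:cond} applies with $\zeta=\delta/8$. Also
\[
\Lambda:=\sum_{j\in S}\PP(E_j)\ge s^{1-(1-\delta)^2-o(1)}\to\infty .
\]

Given $Y$, the vector $X'u$ is $\mathcal N(\|Y\|\beta,\mathbb I-\beta\beta')$. Hence
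\[
X'u=\|Y\|\beta+G-\frac{\beta\beta'G}{1+\sigma}
\]
for a standard normal $G\in\mathbb{R}^k$. Compare this with $X_j'u=u'h_j+\kappa N_j$, using \eqref{eq:hj} and $1-\kappa=O(\beta_j^2)$. Outside a negligible event, $|N_j-G_j|\le C\beta_j\log n\le n^{-1/3}$ for all $j\in S$.

The events $\{|G_j+z_j|\le1-n^{-1/3}\}$ are independent. They have probabilities $(1-o(1))\PP(E_j)$, since the normal density varies by a factor $n^{o(1)}$ on $[-z_j-1,-z_j+1]$. By Chebyshev's inequality, at least $\Lambda/2$ of the $E_j$ occur, with probability tending to one. But by \eqref{eq:cond}, the expected number of $j\in S\cap\J$ for which $E_j$ occurs is $o(\Lambda)$. Markov's inequality gives $\PP(S\subseteq\J)\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:moderate}}

\propmoderate*

\begin{proof}
Fix $j$ and a small constant $\zeta>0$. Outside a negligible event, $X_-$ has operator norm at most $C\sqrt n$, and every $J\not\ni j$ with $|J|\le\zeta n$ satisfies
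\[
\|X_Jb\|\ge\tfrac12\sqrt n\|b\|\ \text{ for all }b,\qquad\operatorname{dist}\big(\eta,\operatorname{span}(X_J,\xi)\big)\ge\tfrac12\varsigma\sqrt n .
\]
Indeed, by (G2) and a $\chi^2$ bound, each $J$ fails with probability at most $e^{-cn}$, where $c$ does not depend on small $\zeta$. There are at most $(C/\zeta)^{\zeta n}$ such sets.

Let $(J,b)$ be optimal for $F(Y)$. By \eqref{eq:foc}, $\|r\|\le\|Y\|$ and $Q_J(Y)=r'Y$. We claim that $Q_J(Y)\ge cn$ and $\|b\|\le C$. If $|J|\le\zeta n$, this follows from the last display, since $r\in\eta+\operatorname{span}(X_J,\xi)$ and $\|X_-b\|\le2\|Y\|$. If $|J|>\zeta n$, it follows from
\[
\gamma|J|\|b\|^2\le Q_J(Y)=Y'\Big(\mathbb I+\frac{X_JX_J'}{\gamma|J|}\Big)^{-1}Y
\]
and the operator norm bound. In particular $\|r\|\asymp\sqrt n$.

The vector $w=Y-(\ee'b)\xi$ is $\eta$ plus a bounded multiple of $\xi$. So $\|w\|\asymp\sqrt n$ and $\eta'w\ge cn$. Since $\varrho(Y)\le C\sqrt n$, Lemma \ref{lem:iso} gives $P_Vr=\lambda w+O(\log n)$. From $r'Y\ge cn$ we get $|\lambda|\ge c$, and therefore $|\eta'r|\ge cn$.

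The bounds on $\|b\|$, $\|r\|$ and $|\eta'r|$ concern only $(X_-,\eta)$, and they fail with negligible probability. Condition on a value of $(X_-,\eta)$ for which they hold. By \eqref{eq:decomp}, $X_j'r/\sqrt n$ is then normal, with variance in $[c,C]$ and mean at least $c\mu_j$ in absolute value.

Now add $j$ to the model, keeping $b$ and choosing the new coefficient optimally. The factor $p$ grows by a ratio of at most $1+1/n$. The term it multiplies is $O(n)$, and changes by
\[
\gamma\|b\|^2-\frac{(X_j'r)^2}{\|X_j\|^2+\gamma(|J|+1)}.
\]
The denominator is $O(n)$. So, outside a negligible event, $j\in\J$ whenever $|X_j'r|/\sqrt n$ exceeds a large constant. This has probability at least $c$, which proves (ii). It fails with probability at most $Ce^{-c\mu_j^2}$ plus a negligible term. The hypothesis of (i) forces $|S|\le n$, so a union bound proves (i).
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

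\corfixed*

\begin{proof}
Suppose $\limsup(2\log k)/n<\beta_{\min}^2$. Along subsequences with $k=O(n)$, apply Proposition \ref{prop:moderate}(i) to $S=J_0$. Along subsequences with $k/n\to\infty$, apply Proposition \ref{prop:threshold}(i), noting that $\tau\le\sqrt{2\log k}+O(1)$.

Suppose $\liminf(2\log k)/n>\beta_{\min}^2$. Then also $\liminf T^2/n>\beta_{\min}^2$. Apply Proposition \ref{prop:threshold}(ii) to a single covariate with $|\beta_j|=\beta_{\min}$.
\end{proof}

\end{document}
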